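# Unbiased multilevel blocking and a non-exponential bound on the sign problem for electrons in a quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multilevel blocking algorithm for fermionic quantum Monte Carlo simulations is constructed that has no bias at any sample number $K$. At fixed system size, a value of $K$ proportional to the inverse temperature $\beta$ keeps the average sign near unity. For $N$ electrons with the full Coulomb repulsion in a two-dimensional parabolic dot, we prove that $K=\beta\varepsilon^{-2}\exp(CN^{11/12}\ln N)$ samples give the partition function to relative error $\varepsilon$, at any fixed interaction strength. The running time is polynomial in $\beta$ and $1/\varepsilon$ and subexponential in $N$.

---

Quantum Monte Carlo (QMC) simulations of fermions average over paths of both signs. The signal that survives the cancellations usually decays exponentially with the particle number $N$ and the inverse temperature $\beta$. Mak, Egger and Weber-Gottschick [1] attacked this sign problem by *multilevel blocking* (MLB), which stores $K$ configurations per time slice and passes their cancellations recursively to coarser levels. Their algorithm is biased at finite $K$, and they left open whether $K$ obeys any non-exponential bound. Later analyses gave numerical and heuristic evidence but no proof [2].

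A polynomial solution for all models is excluded unless NP problems have efficient randomized algorithms [3]. Polynomial algorithms exist for harmonic fermions without Coulomb forces [4], and for lattice fermions below a coupling threshold that in general vanishes as $\beta\to\infty$ [5]. For general local Hamiltonians on $n$ modes, Guo *et al.* [6] recently reduced the exponential cost of Ref. [7] to $2^{O(n/(\log n)^{1/4})}$, using polynomial memory. Their result requires $\beta$ times the total interaction strength to be $O(n)$, so it does not reach arbitrarily low temperatures. For continuum Coulomb gases there is a quantum algorithm whose running time depends on a spectral gap [8].

In this Letter, we remove the bias from MLB and prove a non-exponential bound on $K$. The linear dependence on $\beta$ holds for general two-body lattice Hamiltonians. The subexponential dependence on $N$ is proved for the continuum quantum dot simulated in Ref. [1]. No spectral gap, nodal surface or mixing time is assumed. All results are analytical.

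The level structure is taken from Ref. [1]. Summing over all combinations of independent samples is familiar from multilevel gauge simulations [9] and product-form estimators [10]. Mean squared norms of random operator products also control the algorithm of Ref. [6], and we use standard auxiliary fields with a mean-field shift [11]. The main new ingredient is a second-moment bound for the Coulomb auxiliary-field propagator that is uniform in the cutoffs. Its proof uses a time-dependent norm, in the spirit of Gross's method [12].

Consider $N$ fermions on $M$ sites, with configurations $\mathbf r$ given by the sets of occupied sites. A one-particle matrix $U$ induces the $N$-particle operator $\Gamma(U)$, with $\langle\mathbf r|\Gamma(U)|\mathbf r'\rangle=\det U_{\mathbf r\mathbf r'}$. Write $\beta=2P\tau$ with $P=2^L$. For two-body interactions, a Hubbard–Stratonovich transformation supplies a random operator $G$, proportional to $\Gamma(U)$ with $U$ invertible, such that
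$$\mathbb E\,G=e^{-\tau H}.\tag{1}$$
Here $H$ is the Hermitian effective Hamiltonian of the time-discretized problem. Put $T=e^{-2\tau H}$, so that $Z=\mathrm{Tr}\,T^P$. We denote Schatten norms by $\|\cdot\|_p$ and the operator norm by $\|\cdot\|$.

A *sample* consists of two independent copies $G,G'$ and a configuration $\mathbf r$ drawn with probability
$$\mathcal P(\mathbf r)=\|G|\mathbf r\rangle\|^2/\|G\|_2^2 .$$
This probability is proportional to a principal minor of $U^\dagger U$, and can be sampled exactly with polynomially many operations [13]. The sample defines the rank-one operator $X=G|\mathbf r\rangle\langle\mathbf r|G'/\mathcal P(\mathbf r)$. Summing over $\mathbf r$ gives
$$\mathbb E\,X=T,\qquad \mathbb E\|X\|^2=\big(\mathbb E\|G\|_2^2\big)^2 .\tag{2}$$

We store $K$ independent samples on each slice $m=1,\dots,P$, with slice indices read cyclically. The *level-0 bonds* are the $K\times K$ matrices
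$$(m,m+1)_0^{ij}=\frac{\langle\mathbf r_m^i|G_m'^{\,i}\,G_{m+1}^j|\mathbf r_{m+1}^j\rangle}{K\,\mathcal P_{m+1}^j(\mathbf r_{m+1}^j)} .\tag{3}$$
Each entry requires one $N\times N$ determinant. The *higher-level bonds* are the matrix products
$$(m,m+2^{\ell+1})_{\ell+1}=(m,m+2^\ell)_\ell\,(m+2^\ell,m+2^{\ell+1})_\ell ,$$
and the output is $\hat Z=\mathrm{Tr}\,(P,P)_L$. Thus all $K^P$ paths through the samples are summed with $O(PK^3)$ operations. Inserting an observable $A$ between $G'$ and $G$ in the bond $(P,1)_0$ gives an estimate $\hat Z_A$.

We turn to the *exactness* of this scheme and the size of $K$. Let $\bar X_m$ be the mean of the $K$ operators on slice $m$. Then $\hat Z_A=\mathrm{Tr}\,A\bar X_1\cdots\bar X_P$, and independence gives
$$\mathbb E\,\hat Z_A=\mathrm{Tr}\,Ae^{-\beta H}\qquad\text{for every }K\ge1 .$$
With a star denoting complex conjugation, independence also gives
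$$\mathbb E|\hat Z_A|^2=\mathrm{Tr}\big[(A\otimes A^*)(T\otimes T^*+\mathcal C/K)^P\big],\qquad \mathcal C=\mathbb E\,X\otimes X^*-T\otimes T^* .$$
Now $\|T\otimes T^*\|_P=Z^{2/P}$. Since $X$ has rank one, all its Schatten norms coincide, and $\|\mathcal C\|_P\le2\,\mathbb E\|X\|^2$. Expanding the power and applying Hölder's inequality to every term containing $\mathcal C$, we obtain
$$\mathrm{Var}\,\hat Z_A\le\|A\|^2Z^2\Big[\Big(1+\frac{2\Lambda}{K}\Big)^P-1\Big],\qquad \Lambda=\frac{(\mathbb E\|G\|_2^2)^2}{Z^{2/P}} .\tag{4}$$
For $\varepsilon\le1$, the choice
$$K\ge4\Lambda P/\varepsilon^2\tag{5}$$
therefore gives a root-mean-square error of at most $\varepsilon\|A\|Z$. The average sign $Z/\mathbb E|\hat Z|$ is then at least $(1+\varepsilon^2)^{-1/2}$.

Because $Z^{1/P}\ge\|T\|$, the constant $\Lambda$ is bounded independently of $\beta$ at fixed $\tau$. Hence $K$ need only grow linearly with $\beta$. The dependence on $N$ is contained in $\Lambda$.

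We now bound $\Lambda$ for spinless electrons in a *quantum dot*. In oscillator units,
$$H=\sum_{j=1}^N\frac{p_j^2+x_j^2}{2}+\sum_{i<j}\frac{\lambda}{|x_i-x_j|},\qquad x_j\in\mathbb R^2,\tag{6}$$
where $\lambda>0$ is the ratio of the confinement length to the effective Bohr radius. Below, $C$ and $c$ are positive constants that depend only on $\lambda$ and may change from line to line. Arithmetic operations and elementary functions have unit cost. Our main result is the following.

*For all $N\ge2$, $\beta\ge1$ and $0<\varepsilon\le1/2$, the algorithm with*
$$K=\big\lceil\beta\varepsilon^{-2}\exp\big(CN^{11/12}\ln N\big)\big\rceil\tag{7}$$
*returns the partition function of Eq. (6) to relative error $\varepsilon$ with probability at least $3/4$. It uses at most $\exp(CN^{11/12}\ln N)\,(\beta/\varepsilon)^{O(1)}$ operations, where the last exponent is an absolute constant.*

The proof has four steps. We introduce a reference density, discretize the problem, construct $G$, and estimate $\mathbb E\|G\|_2^2$.

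The *reference density* is the classical charge distribution of the dot [14],
$$n(x)=\frac{3N}{2\pi R^3}\sqrt{(R^2-x^2)_+},\qquad R^3=\frac{3\pi\lambda N}{4}.$$
It obeys $n\le CR$ and $|n(x)-n(x')|\le C\sqrt{R|x-x'|}$. As the projection of a uniform ball, it has the Fourier transform $n_k=3N(\sin kR-kR\cos kR)/(kR)^3$, so $|n_k|\le CN/(1+|k|R)^2$. Its potential is that of a flattened homogeneous spheroid,
$$\phi_{\rm cl}(x)=\frac{3\lambda N}{4}\int_0^\infty\Big(1-\frac{x^2}{R^2+t}\Big)_{+}\frac{dt}{(R^2+t)\sqrt t}\ \ge\ R^2-\frac{x^2}{2},\tag{8}$$
with equality for $|x|\le R$. Let $E_H=\frac12\int n\phi_{\rm cl}$.

Lieb's variational principle [15] states that, for repulsive interactions, the ground-state energy $E_0$ is at most the Hartree–Fock energy of any one-particle density matrix $0\le\gamma\le1$ of trace $N$. Choose $\gamma$ by filling the region $p^2\le4\pi n(x)$ with oscillator coherent states. The exchange term is negative, and Gaussian smoothing of the density lowers the Hartree term. Hence
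$$E_0\le\pi\!\int n^2+\tfrac12\!\int x^2n+E_H+N\le CN^{5/3}.\tag{9}$$

For the *discretization*, take a square lattice of spacing $a$ on a torus of side $b$, so that $M=(b/a)^2$. Lengths $|x|$ and $|p|$ now denote periodic distances from the origin. The kinetic energy and the trap are
$$\omega(p)=\sum_{i=1}^2\frac{1-\cos ap_i}{a^2},\qquad W(x)=\Big(\frac b{2\pi}\Big)^2\sum_{i=1}^2\Big(1-\cos\frac{2\pi x_i}b\Big).$$
They satisfy $2p^2/\pi^2\le\omega\le p^2/2$ and $2x^2/\pi^2\le W\le x^2/2$. The Coulomb potential is first replaced by
$$v^\circ(x)=\frac{2\lambda}{\sqrt\pi}\int_{1/b}^\infty dt\sum_{j\in\mathbb Z^2}e^{-t^2(x+bj)^2}=\frac{\lambda}{|x|}+O(1/b),$$
whose Fourier coefficients are $v^\circ_k=(2\pi\lambda/|k|)\,\mathrm{erf}(|k|b/2)$. It is then cut off,
$$v(x)=b^{-2}\sum_kv_ke^{ikx},\qquad v_k=v_k^\circ\prod_{i=1}^2(1-|k_i|/k_c)_+ .\tag{10}$$
The cutoff is a convolution with a Fejér kernel, so $v(x)\ge0$. Moreover, $0\le v_k\le C/(|k|+1/b)$.

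We choose $b$, $k_c$, $1/a$ and the inverse time step $1/\Delta$ in this order, each of the size of a sufficiently large fixed power of $CN\beta/\varepsilon$. The symbol "poly" denotes a polynomial bound in $N,b,k_c,1/a$ that is independent of $\Delta$.

The original, intermediate and lattice Hamiltonians all have nonnegative interactions. The Golden–Thompson inequality therefore gives $\mathrm{Tr}\,e^{-H/2}\le C^N$ for each of them. By Eq. (9), levels above $E_*=CN^2/\varepsilon$ contribute less than $\varepsilon Z/100$. Levels below $2E_*$ can be compared in both directions by the min-max principle:

(i) To pass between the plane and the torus with interaction $v^\circ$, cut off the wave function smoothly at radius $b^{1/4}$ in $\mathbb R^{2N}$. Because of the trap, this removes a weight of at most $CE_*/\sqrt b$. By the IMS localization formula, it adds at most $C/\sqrt b$ to the quadratic form. The two potential energies differ by at most $CN^2/b$ on the remaining region. Levels shift by at most $C(E_*^2/\sqrt b+N^2/b)$.

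(ii) We have $|v_k^\circ-v_k|\le C(k_c|k|)^{-1/2}$, and the difference vanishes at $k=0$. Thus $(1+p^2)^{-1/2}(v^\circ-v)(1+p^2)^{-1/2}$ has Hilbert–Schmidt norm at most $Ck_c^{-1/2}$. Summing over pairs, the cutoff shifts levels by at most $CN(N+E_*)k_c^{-1/2}$.

(iii) The potential energy is now bounded by $V_{\max}=C(Nb^2+N^2k_c)$. Compress both the torus and the lattice Hamiltonian to states with all momenta below $a^{-1/3}$. The discarded states have energy at least $ca^{-2/3}$, so this shifts levels by at most $CV_{\max}^2a^{2/3}$. The compressed potentials coincide, and the compressed kinetic energies differ by at most $Na^{2/3}$.

Our choice of parameters makes each shift smaller than $\varepsilon/(100\beta)$. The lattice partition function is then within relative error $\varepsilon/8$ of the continuum one.

Next we construct the *auxiliary-field propagator*. Write $v(x-x')=\sum_\alpha\chi_\alpha(x)\chi_\alpha(x')$, where the $\chi_\alpha$ are the functions $b^{-1}\sqrt{v_k}\cos kx$ and $b^{-1}\sqrt{v_k}\sin kx$. We shift the cosine modes by $\bar\chi_\alpha=b^{-1}\sqrt{v_k}\,\bar n_k$, where
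$$\bar n_k=n_ke^{-k^2/2}(1-|k|/\lambda),$$
and set $\bar\chi_\alpha=0$ for the sine modes. The last factor in $\bar n_k$ accounts for the Fermi pressure. Define
$$\Phi=W+\sum_\alpha\bar\chi_\alpha\chi_\alpha-R^2,\qquad E_c=NR^2-\tfrac12\sum_\alpha\bar\chi_\alpha^2 .$$
With independent random signs $\xi_\alpha=\pm1$, one time step is
$$G_\Delta=e^{-\Delta E_c-i\sqrt\Delta\sum\xi_\alpha\bar\chi_\alpha}\,\Gamma(u),\qquad u=e^{-\Delta\omega/2}\,e^{-\Delta[\Phi-v(0)/2]+i\sqrt\Delta\sum\xi_\alpha\chi_\alpha}\,e^{-\Delta\omega/2}.\tag{11}$$

Averaging over the signs produces the diagonal factor $\prod_\alpha\cos[\sqrt\Delta(\sum_j\chi_\alpha(x_j)-\bar\chi_\alpha)]$. Expanding it shows that $\mathbb E\,G_\Delta=e^{-\Delta H_\Delta}$, where $H_\Delta$ is Hermitian and differs from the lattice Hamiltonian by at most $\Delta\,\mathrm{poly}$ in norm. Thus $Z_\Delta=\mathrm{Tr}\,e^{-\beta H_\Delta}$ is within relative error $\varepsilon/4$ of $Z$. We take $G$ to be a product of $\tau/\Delta$ independent steps, and $U$ the corresponding product of the matrices $u$.

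We need four properties of this mean field. Writing $\Phi=\sum_k\Phi_ke^{ikx}$, they are
$$\Phi\ge-2\pi n-C\sqrt R,\qquad \Phi\ge\frac{2x^2}{\pi^2}-CR^2,\qquad \sum_kk^2|\Phi_k|\le CR,\tag{12}$$
$$E_c-\pi\!\int n^2\ge E_0-CN\sqrt R .\tag{13}$$

To verify Eq. (12), let $\tilde n$ be $n$ convolved with a unit Gaussian, so that $|\tilde n-n|\le C\sqrt R$. The first term of $\bar n_k$ generates a potential no smaller than the Gaussian average of $\phi_{\rm cl}$, up to an error $CN(1/b+1/k_c)$. The second term generates $-2\pi\tilde n+O(1)$, because
$$\big|\,|k|v_k/\lambda-2\pi\big|\le C\big(e^{-k^2b^2/4}+|k|/k_c\big).$$
Equation (8), together with $W=x^2/2+O(1)$ for $|x|\le\sqrt b$ and $W\ge2x^2/\pi^2$ everywhere, gives the first two inequalities. The third follows from the decay of $n_k$.

For Eq. (13), expand $(1-|k|/\lambda)^2$ in $\sum\bar\chi_\alpha^2=b^{-2}\sum v_k\bar n_k^2$. The three resulting terms are at most
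$$2E_H+O(1),\qquad -4\pi\!\int n^2+CN\sqrt R,\qquad CN^2/R^3,$$
respectively. Equation (8) gives $NR^2=\frac12\int x^2n+2E_H$. Comparison with Eq. (9) proves Eq. (13).

It remains to estimate the *second moment* of $G$. A pathwise estimate would retain the factor $e^{N\tau v(0)}$, which diverges with the cutoff. The divergence is spurious, because short-wavelength fields scatter electrons to high momenta, where they are rapidly damped. We capture this with a weight that discounts high momenta.

Choose $P=2^L$ so that $\tau_0/2<\tau\le\tau_0$, where $\tau_0=\frac14N^{-1/4}\ln N<\frac12$. Let $q$ be the smallest odd integer above $2N^{1/12}$, and put
$$\kappa=C_1N^{1/6},\qquad \vartheta=\frac{\ln q}{\tau}\le CN^{1/4}.$$
The large constants $C_1,C_2$ and the small constant $c_1$ will be fixed below. Until then, $C$ is independent of them. At times $s=0,\Delta,\dots,\tau$, define
$$\kappa_s^{-2}=\min\Big\{\kappa^{-2},\ c_1(\tau-s)+\frac{a^2}{100}\Big\},\qquad w_s(p)=\max\Big\{1,\frac{|p|}{\kappa_s}\Big\}^{-3}.$$
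Then $\kappa_s\ge\kappa$ and $w_\tau=1$.

We also need a spatial weight. Let $\psi(x)=\psi_1(x_1)+\psi_1(x_2)$, where $\psi_1$ is the periodic function $(|x_i|-R'-1)_+$ convolved with a fixed smooth bump supported in $[-1,1]$. Thus $\psi=0$ for $|x|\le R'$, and its derivatives are bounded. Since $\psi_1''$ is a sum of three bumps, $\sum k^2|\psi_k|\le C$. By Eq. (12), we can choose $R'=CR$ so that $\Phi-\psi\ge2\vartheta$ for $|x|>R'$.

Let $U_s$ be the product of the one-particle steps up to time $s$, and set
$$S_s=e^{-\theta_s}\,w_s^{1/2}\,e^{-(\tau-s)\psi},\qquad \theta_s=C_2\Delta\sum_{s'<s}\kappa_{s'},\qquad \rho_s=S_sU_sU_s^\dagger S_s^\dagger .$$
We follow the quantity $F_s=\mathrm{Tr}f_s(\rho_s)$, where
$$f_s(r)=\frac{1-\eta_s}{q}\ln(1+r^q)+\eta_s\ln(1+r),\qquad \eta_s=q^{s/\tau-1}.\tag{14}$$
At $s=\tau$ we have $e^{F_\tau}=\det(1+e^{-2\theta_\tau}UU^\dagger)$. Keeping only the terms of order $N$ in this determinant gives
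$$\|\Gamma(U)\|_2^2\le e^{2N\theta_\tau+F_\tau}.\tag{15}$$

Consider one step, and drop the index $s$ on $w,S,\rho,\eta,f$. The step maps $\rho$ to $y\rho y^\dagger$, with $y=S_{s+\Delta}uS_s^{-1}$. All generators conjugated by $S$ have polynomial norm, because $\psi$ is Lipschitz and $\omega$ couples only neighboring sites. Up to mean-zero terms of order $\Delta$ and a remainder $\Delta^{3/2}\mathrm{poly}$,
$$y=1+\sqrt\Delta\sum_\alpha\xi_\alpha J_\alpha-\Delta\mathcal A,\qquad J_\alpha=i\,w^{1/2}\chi_\alpha w^{-1/2},$$
$$\mathcal A=S\omega S^{-1}+w^{1/2}(\Phi-\psi)w^{-1/2}-d+C_2\kappa_s .$$
The term $v(0)/2$ has cancelled against $\frac12\sum\chi_\alpha^2$. The function $d(p)$ is defined by $e^{2\Delta d}=w_{s+\Delta}/w_s$. Since $\ln(\kappa_{s+\Delta}/\kappa_s)\le c_1\Delta\kappa_s^2$, it obeys $0\le d\le2c_1p^2\mathbf 1_{|p|>\kappa}$.

Let $r_i$ be the eigenvalues of $\rho$, and introduce
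$$\nu(r)=rf'(r)\in[0,1],\qquad \nu_i=\nu(r_i),\qquad \gamma=\nu(\rho),\qquad Y_\alpha=J_\alpha+J_\alpha^\dagger .$$
Because $q$ is odd, $1+r^q=\prod_\zeta(1+\zeta r)$, where $\zeta$ runs over the $q$th roots of unity. So $\mathrm{Tr}f(\rho)$ is a convex combination of the functions $\ln\det(1+\zeta\rho)$. Under the step, each of these changes by
$$\ln\det[1+\gamma_\zeta(y^\dagger y-1)],\qquad \gamma_\zeta=\zeta\rho(1+\zeta\rho)^{-1}.$$
We have $\|\gamma_\zeta\|\le q$, so the Taylor remainder is bounded *uniformly in $\rho$*.

The change of $\eta$ contributes at most $4\Delta\vartheta\,\mathrm{Tr}\,\gamma(1-\gamma)$ to leading order. Indeed,
$$0\le\ln(1+r)-q^{-1}\ln(1+r^q)\le\min(r,1/r)\le4\nu(1-\nu)/\eta .$$
Expanding to second order and averaging over the new signs, we find
$$\mathbb E\big[e^{F_{s+\Delta}-F_s}\,\big|\,\rho_s\big]\le\exp\big(\Delta\mathcal D+\Delta^{3/2}\mathrm{poly}\big),\tag{16}$$
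where, in the eigenbasis of $\rho$,
$$\begin{aligned}\mathcal D={}&-\mathrm{Tr}\,\gamma(\mathcal A+\mathcal A^\dagger)+4\vartheta\,\mathrm{Tr}\,\gamma(1-\gamma)\\&+\sum_\alpha\Big[\mathrm{Tr}\,\gamma J_\alpha^\dagger J_\alpha+\tfrac12\sum_{ij}Q_{ij}|(Y_\alpha)_{ij}|^2+\tfrac12(\mathrm{Tr}\,\gamma Y_\alpha)^2\Big],\end{aligned}\tag{17}$$
$$Q_{ij}=\frac{r_j\nu_i-r_i\nu_j}{r_i-r_j}.$$
Coinciding eigenvalues are treated by continuity.

We bound the three *noise terms* of Eq. (17) in turn. The operator in the first is diagonal in momentum,
$$\sum_\alpha J_\alpha^\dagger J_\alpha=\Theta(p)=b^{-2}\sum_kv_k\frac{w(p+k)}{w(p)}\le C\Big(\kappa_s+\frac{p^2}{\kappa_s}\Big).\tag{18}$$
To see the inequality, note that $b^{-2}\sum_pw\le C\kappa_s^2$. For $|p|\le2\kappa_s$, the sum $b^{-2}\sum_kv_kw(p+k)$ is at most $C\kappa_s$. For $|p|>2\kappa_s$, splitting it at $|k|=|p|/2$ bounds it by $C\kappa_s^2/|p|$. The cutoff has disappeared from Eq. (18).

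For the second term, observe that $Q$ is linear in $\nu$, and that the part $\eta r/(1+r)$ of $\nu$ contributes negatively. The derivative of $r^q/(1+r^q)$ is at most $q\min(1,1/r)$. For $r_i\ge r_j$, the mean value theorem therefore gives $Q_{ij}\le q\min(r_j,1)$. Since $\nu$ is increasing and $\nu_j\ge r_j/[q(1+r_j)]$, it follows that
$$Q_{ij}\le2q^2\min(\nu_i,\nu_j).$$

In momentum space, $Y_\alpha(p,p')=i\chi_\alpha(p,p')\,\sigma(p,p')$ with
$$\sigma(p,p')=\sqrt{w(p)/w(p')}-\sqrt{w(p')/w(p)} .$$
Write $Y_\alpha=B_\alpha+B_\alpha^\dagger$, where $B_\alpha$ contains the entries with $w(p)<w(p')$. These entries have $|p|>\kappa_s$ and $\sigma^2\le w(p')/w(p)$. Thus $\sum_\alpha B_\alpha B_\alpha^\dagger$ is diagonal in momentum and at most $\Theta(p)\mathbf 1_{|p|>\kappa_s}$. We obtain
$$\tfrac12\sum_{\alpha,i,j}Q_{ij}|(Y_\alpha)_{ij}|^2\le4q^2\sum_\alpha\mathrm{Tr}\,\gamma B_\alpha B_\alpha^\dagger\le\frac{Cq^2}{\kappa}\,\mathrm{Tr}\,\gamma\,p^2\mathbf 1_{|p|>\kappa}.\tag{19}$$

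For the third term, combining sine and cosine modes and applying the Cauchy–Schwarz inequality gives
$$\begin{aligned}\sum_\alpha(\mathrm{Tr}\,\gamma Y_\alpha)^2&=b^{-2}\sum_kv_k\Big|\sum_p\gamma(p,p+k)\,\sigma(p+k,p)\Big|^2\\&\le\sum_kv_kI_k\sum_p\big(p^2+|p+k|^2\big)\,|\gamma(p,p+k)|^2,\end{aligned}$$
where
$$I_k=b^{-2}\sum_p\frac{\sigma(p+k,p)^2}{p^2+|p+k|^2}.$$

We claim that $I_k\le C|k|/\kappa_s$. Let $p_>$ and $p_<$ be the larger and smaller of $|p|$ and $|p+k|$. Only terms with $p_>>\kappa_s$ contribute. If $p_>\ge2|k|$, then $|\sigma|\le C|k|/p_>$, and these terms sum to at most $Ck^2/\max(\kappa_s,|k|)^2$. If $p_><2|k|$, then $\sigma^2\le(2|k|/\kappa_s)^3w(p_<)$ and the denominator is at least $k^2/2$. These terms sum to at most $C|k|/\kappa_s$, which proves the claim.

Hence $v_kI_k\le C/\kappa_s$. The Pauli bound $\gamma^2\le\gamma$ now yields
$$\sum_\alpha(\mathrm{Tr}\,\gamma Y_\alpha)^2\le\frac{C}{\kappa_s}\,\mathrm{Tr}\,\gamma\,p^2 .\tag{20}$$

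Next we examine the *Hermitian part of $\mathcal A$*. The ratio $w(p+k)/w(p)$ and its inverse are at most $(1+|k|/\kappa_s)^3$. Conjugating by $w^{1/2}$ and taking the Hermitian part therefore multiplies the matrix elements of $e^{ikx}$ by $1+O(k^2/\kappa_s^2)$. By Eq. (12), this changes $\Phi-\psi$ by at most $CR/\kappa_s^2\le C$ in norm.

For the kinetic energy, write $\omega=\frac12\sum_i\nabla_i^\dagger\nabla_i$ with forward differences $\nabla_i$. Conjugation by $e^{-(\tau-s)\psi}$ adds to $\nabla_i$, and likewise to $\nabla_i^\dagger$, a lattice shift times a function $g(x)$. Each such $g$ is bounded together with its first two derivatives.

Put $\Omega=1+\omega/\kappa_s^2$. The commutator $[\omega,g]$ is a first-order difference operator with bounded coefficients, so $\|\Omega^{-1}g\Omega\|\le C$. By interpolation, $\|\Omega^{-3/4}g\Omega^{3/4}\|\le C$. As $w^{1/2}\Omega^{3/4}$ is bounded above and below, $\|w^{1/2}gw^{-1/2}\|\le C$. Thus conjugation by $S$ changes $\nabla_i$ and $\nabla_i^\dagger$ by bounded operators, and
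$$\mathrm{Re}\,S\omega S^{-1}\ge\omega-\omega/\kappa_s-C\kappa_s .$$

Collecting these bounds and using $p^2/\kappa_s\le\kappa_s+p^2\mathbf 1_{|p|>\kappa}/\kappa$, we arrive at
$$\mathcal D\le-2\,\mathrm{Tr}\,\gamma\big[\omega+\Phi-\psi-c_2\,p^2\mathbf 1_{|p|>\kappa}+(C_2-C)\kappa_s\big]+4\vartheta\,\mathrm{Tr}\,\gamma(1-\gamma),\tag{21}$$
where $c_2=2c_1+Cq^2/\kappa$. Since $q^2\le CN^{1/6}$, we can fix $c_1$ small and take $C_1$ large so that $c_2\le1/(8\pi^2)$.

Equation (21) is a one-particle problem, which we treat with *coherent states*. Take a normalized smooth window of width $\kappa^{-1/2}$, even in each coordinate. Its translates and modulations satisfy
$$M^{-1}\sum_{x,p}|x,p\rangle\langle x,p|=1 .$$
Inserting a function of $x$ or of $p$ into this sum convolves it with an even distribution. The variance of that distribution is at most $C/\kappa$ or $C\kappa$, respectively. This changes $\Phi-\psi$ and $\omega$ by at most $C\kappa$, since their second derivatives are bounded by $CR$ and $C$.

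For large $C_1$, at least half of the momentum distribution lies within $\kappa/2$ of the origin. The convolution of $\omega\mathbf 1_{|p|>\kappa/2}$ is then at least $p^2\mathbf 1_{|p|>\kappa}/(4\pi^2)$. The bracket in Eq. (21) consequently dominates $M^{-1}\sum h(x,p)|x,p\rangle\langle x,p|$, where
$$h(x,p)=\omega(p)\big(1-\tfrac12\mathbf 1_{|p|>\kappa/2}\big)+\Phi(x)-\psi(x)+(C_2-C)\kappa_s .$$

By Eq. (12) and the choice of $R'$, we can now fix $C_1$ and $C_2$ so large that two conditions hold:

- $h\ge2\vartheta$ whenever $|x|>R'$ or $|p|>\kappa/2$.
- $h\ge p^2/2-2\pi n(x)$ everywhere else.

Let $\bar\nu=\langle x,p|\gamma|x,p\rangle\in[0,1]$. Concavity gives $\mathrm{Tr}\,\gamma(1-\gamma)\le M^{-1}\sum\bar\nu(1-\bar\nu)$. Hence
$$\mathcal D\le\frac2M\sum_{x,p}j\big(h(x,p)\big),\qquad j(h)=\max_{0\le\bar\nu\le1}\big[2\vartheta\bar\nu(1-\bar\nu)-h\bar\nu\big].$$
The function $j$ is nonincreasing and Lipschitz, and it satisfies $j(h)\le(-h)_++\frac\vartheta2\mathbf 1_{|h|<2\vartheta}$.

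Only the region $|x|\le R'$, $|p|\le\kappa/2$ contributes. There we replace $h$ by its lower bound, and the sum by an integral, with error $O(1)$ for our choice of $a$ and $b$. The two-dimensional density of states is the constant $1/2\pi$, so
$$\mathcal D\le2\pi\!\int n^2+CR^2\vartheta^2 .\tag{22}$$
This bound holds for every $\rho_s$.

At the initial time, the eigenvalues of $\rho_0$ lie in $[0,1]$, where $f_0(r)\le2r/q$. Therefore
$$F_0\le\frac2q\,\mathrm{Tr}\,w_0e^{-2\tau\psi}\le\frac{C\kappa_0^2(R'+1/\tau)^2}{q}\le\frac{CN}{q}.$$
We also have $\theta_\tau\le C(\kappa\tau+\sqrt\tau)\le C\kappa\tau$.

Iterate Eq. (16), with $\Delta$ small enough that the remainders sum to at most one. The scalar prefactor of $G$ has modulus $e^{-\tau E_c}$, so Eqs. (13), (15) and (22) give
$$\ln\mathbb E\|G\|_2^2\le-2\tau E_0+C\Big(\frac Nq+\tau R^2\vartheta^2+\tau N\kappa\Big).\tag{23}$$
The second term in parentheses is the entropy near the Fermi surface, and the third has the size of the exchange energy times $\tau$. With $R\sim N^{1/3}$ and our choices of $\tau$, $q$ and $\kappa$, all three terms are $O(N^{11/12}\ln N)$.

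Since $Z_\Delta\ge\frac12e^{-\beta E_0}$, we conclude that
$$\Lambda\le\exp\big(CN^{11/12}\ln N\big),\tag{24}$$
uniformly in $\beta$ and $\varepsilon$. Finally, $P\le C\beta N^{1/4}$. Equation (5) with $\varepsilon/4$ in place of $\varepsilon$, together with Chebyshev's inequality, proves Eq. (7). Generating the samples and bonds and multiplying the matrices takes $PK^3(N\beta/\varepsilon)^{O(1)}$ operations. This completes the proof.

The *thermal energy*, which is the quantity computed in Ref. [1], follows at a cost of the same form. Log-convexity of $Z$ gives
$$\langle e^{H/2}\rangle_\beta\le Z(1/2)/Z(1)\le e^{CN^{5/3}}\qquad(\beta\ge1).$$
Since $H\ge0$, Jensen's inequality then gives $\langle H^2\rangle_\beta\le CN^{10/3}$. A forward difference of $-\ln Z$ with step $\delta=c\varepsilon N^{-10/3}$ thus approximates $\langle H\rangle_\beta$ to within $\varepsilon/2$. It suffices to compute the two partition functions to relative error $\varepsilon\delta/8$, taking medians of a few runs.

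In summary, multilevel blocking can be formulated without bias, and its sample number need only grow linearly with $\beta$. For the Coulomb quantum dot at any fixed coupling, the cost is also subexponential in the number of electrons, down to arbitrarily low temperatures. This supplies, for the modified algorithm, the non-exponential bound left open in Ref. [1]. We have not proved the algebraic scaling in $N$ suggested there. Our gain in $N$ is asymptotic, requires subexponential rather than polynomial memory, and uses the fact that a large dot at fixed $\lambda$ becomes dense. Whether the exponent $11/12$ can be lowered remains open.
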